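\documentclass[a4paper, reqno, 10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=30mm, a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Primitive groups with finite stabilizers]{A short proof of the
classification of primitive permutation groups with finite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20B07, 20B15 (primary), and 20E28 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof, from first principles, of Smith's classification of
the infinite primitive permutation groups whose point stabilizers are finite.
The simple factors of the socle are found by counting conjugates, and the
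product action is read off from a single equivariant map.
\end{abstract}

\maketitle

\section{Introduction}

A transitive group $G$ of permutations of a set $\Omega$ is called
\emph{primitive} when equality is the only $G$-invariant equivalence relation
on $\Omega$ with more than one class. For finite $\Omega$, the
Aschbacher--O'Nan--Scott Theorem (see \cite{LPS}) sorts these groups into a
few types, according to the structure and the action of their minimal normal
subgroups.

Smith \cite[Theorem 1.1]{Smith} obtained the corresponding result for infinite
primitive groups with finite point stabilizers. The purpose of this note is to
give a simpler proof of his theorem, which we state in full.

\begin{thm}[Smith] \label{thm:main}
Let $G \leq \sym(\Omega)$ be infinite and primitive, and suppose that the
stabilizer $G_\alpha$ of a point $\alpha$ is finite. Then $G$ is generated by
finitely many elements of finite order, and it has exactly one minimal normal
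subgroup $M$. This subgroup is a direct product $K_1 \times \cdots \times K_m$
of finitely many copies of a simple group $K$ that is infinite, nonabelian and
finitely generated, and conjugation by $G_\alpha$ permutes the factors $K_i$
transitively. Exactly one of the following holds.
\begin{enumerate}
\item \label{type:regular}
$M$ is simple and regular, $G = M \rtimes G_\alpha$, and the identity is the
only element of $G_\alpha$ that induces an inner automorphism of $M$.
\item \label{type:almost}
$M$ is simple and not regular, $|G:M|$ is finite, and
$M \leq G \leq \aut(M)$.
\item \label{type:product}
$M$ is not simple, so that $m > 1$. There are an infinite set $\Gamma$ and an
infinite primitive group $H \leq \sym(\Gamma)$, with finite point stabilizers
and with unique minimal normal subgroup $K$, such that $G$ is permutation
isomorphic to a subgroup of $H \Wr S_m$ in its product action on $\Gamma^m$.
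The group $H$ has type~\eqref{type:regular} if $M$ is regular, and
type~\eqref{type:almost} otherwise.
\end{enumerate}
\end{thm}

The proof in \cite{Smith}, which is the only proof of the whole statement
known to us, has two substantial steps. We replace both.

The first is the decomposition of $M$. Smith uses Schreier's Lemma to see that
$M$ is finitely generated, deduces that $M$ has a maximal normal subgroup,
represents $M$ as a subdirect product of simple groups, and applies Scott's
Lemma. We instead write $M$ as a direct product of as many conjugate factors
as possible, and observe that the factors are then simple
(Theorem~\ref{thm:factors}). None of those tools is needed.

The second is the product action. Smith shows that $M_\alpha$ is the product
of its projections, builds a permutation isomorphism for $M$, and extends it
to $G$. He identifies the image using the semiregularity of the centralizer of
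a transitive group, and then quotes the primitivity criterion for wreath
products. We instead write down a map $\Omega \to \Gamma^m$ that is
equivariant for all of $G$ from the outset (Lemma~\ref{lem:product}). Pulling
back an equivalence relation along this map shows, in one step, that the map
is injective and that $H$ is primitive.

\medskip

Several ingredients come from earlier work. From \cite{Smith} we keep the
choice of $M$ by greatest index, the generation of $G$ by two stabilizers, and
the brief treatment of types~\eqref{type:regular} and~\eqref{type:almost}.
Intersecting conjugates until they become independent is a standard device in
Wilson's theory of just infinite groups, where it produces basal subgroups
(\cite{Wilson71}, \cite{Wilson00}); the decomposition of $M$ could also be
deduced from his theorem \cite{Wilson70} on the minimal condition for normal
subgroups. Lemma~\ref{lem:product} is a form of the blow-up decomposition of
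Kov\'acs \cite{Kovacs}. Its coordinates are those of a normal Cartesian
decomposition in the sense of Baddeley, Praeger and Schneider (\cite{BPS},
\cite{PSbook}), and its map $\phi$ is the classical wreath product embedding
attached to a transversal (compare \cite{PS}). Our contribution is the short
route through these ideas; we assume no result from the works cited. For
structure theorems on other classes of infinite permutation groups, see
\cite{MP}, \cite{NPS}, \cite{PSbook} and \cite{Smith19}.

\section{The socle}

Groups act on the right, and $x^g = g^{-1}xg$. The word \emph{conjugate}
always means conjugate under $G$. We use two basic properties of a primitive
group: its point stabilizers are maximal subgroups, and its non-trivial normal
subgroups are transitive.

Throughout this section $G \leq \sym(\Omega)$ is infinite and primitive, and
$A := G_\alpha$ is finite. We identify the socle of $G$ as its smallest
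transitive subgroup, and then split it into simple factors.

\begin{lemma} \label{lem:index}
A subgroup $X \leq G$ is transitive if and only if it has finite index, and in
that case $|G:X| \leq |A|$.
\end{lemma}

\begin{proof}
If $X$ is transitive then $G = AX$, so $|G:X| \leq |A|$. If $X$ has finite
index, then so does the normal subgroup $\bigcap_{g \in G} X^g$. As $G$ is
infinite, this subgroup is non-trivial and hence transitive.
\end{proof}

\begin{thm} \label{thm:socle}
There is a transitive subgroup $M$ contained in every transitive subgroup of
$G$. It is the unique minimal normal subgroup of $G$, it is finitely generated
and of finite index, and $C_G(M) = 1$. Moreover, $G$ is generated by finitely
many elements of finite order.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:index} there is a subgroup $M$ of greatest finite index, and
it is transitive. If $X \leq G$ is transitive, then $M \cap X$ has finite
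index, so $M \leq X$. Thus $M$ lies in each of its conjugates and in each
non-trivial normal subgroup of $G$. It is therefore normal, and is the unique
minimal normal subgroup.

Take $x \in M \setminus A$, so that $G = \langle A, x \rangle$. The subgroup
$\langle x^a : a \in A \rangle$ of $M$ contains $x$ and is normalized by $A$,
so it is normal in $G$ and equals $M$. Hence $M$ is finitely generated. A
non-trivial finitely generated abelian group has a proper subgroup of finite
index, and $M$ has none, so $M$ is nonabelian. The normal subgroup $C_G(M)$
therefore does not contain $M$, and must be trivial.

If $A^x = A$, then $A$ is normal and intransitive, so $A = 1$ and
$G = \langle x \rangle$ is abelian, which is false. Hence $A$ and $A^x$ are
distinct maximal subgroups, and these two finite groups generate $G$.
\end{proof}

\begin{thm} \label{thm:factors}
The group $M$ is the direct product of the finitely many conjugates
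$K_1, \ldots, K_m$ of a simple subgroup $K$. The group $K$ is infinite,
nonabelian and finitely generated, and $A$ permutes the $K_i$ transitively.
\end{thm}

\begin{proof}
Call a subgroup $K \unlhd M$ a \emph{factor} if $M$ is the direct product of
the distinct conjugates of $K$. For instance, $M$ is a factor. A normal
subgroup of $M$ has at most $|G:M|$ conjugates, so we can choose a factor $K$
with as many conjugates $K = K_1, \ldots, K_m$ as possible.

Let $1 \neq N \unlhd K$; we show that $N = K$. Since $K$ is a direct factor of
$M$, we have $N \unlhd M$. Let $L$ be a non-trivial intersection of as many
distinct conjugates of $N$ as possible. Replacing $L$ by a conjugate, we may
assume that $L \leq N$. Let $L = L_1, \ldots, L_n$ be the distinct conjugates
of $L$. They are normal in $M$, and they generate $M$ because $M$ is minimal
normal in $G$. For $i \neq j$ the choice of $L$ gives $L_i \cap L_j = 1$, so
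$L_i$ and $L_j$ centralize one another. Consequently
\[
L_i \cap \prod_{j \neq i} L_j \leq Z(M) = 1
\]
for each $i$. Thus $L$ is a factor, and $n \leq m$. But each $K_i$ contains a
conjugate of $L$, and no two of the $K_i$ contain the same one. So $n = m$,
and we may number the conjugates so that $L_i \leq K_i$. Projecting
$M = L_1 \cdots L_m$ onto $K_1$ gives $K = L \leq N$. Hence $K$ is simple.

Since $M \cong K^m$ is infinite, nonabelian and finitely generated, so is $K$.
Finally, $G = MA$ and $M$ normalizes $K$, so each $K_i$ equals $K^a$ for some
$a \in A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In the product action of $H \Wr S_m$ on $\Gamma^m$, the element
$(h_1, \ldots, h_m)\sigma$ applies $h_i$ to the $i$th entry of a tuple and
moves the result to position $i^\sigma$. We regard $H \Wr S_m$ as a subgroup
of $\sym(\Gamma^m)$ in this way. The next lemma requires neither finite
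stabilizers nor simple factors.

\begin{lemma} \label{lem:product}
Let $G \leq \sym(\Omega)$ be primitive, with a non-trivial normal subgroup
$M = K_1 \times \cdots \times K_m$, where the $K_i$ are the distinct
conjugates of $K := K_1$. Suppose that $C := K_2 \times \cdots \times K_m$ is
intransitive, and let $\Gamma$ be the set of its orbits. Then the group $H$
induced on $\Gamma$ by $B := N_G(K)$ is primitive, and there is a permutation
isomorphism from $G$ onto a subgroup of $H \Wr S_m$ that takes $M$ to
$\overline{K}^{\,m}$, where a bar denotes the image in $H$.
\end{lemma}

\begin{proof}
Write $[\omega]$ for the $C$-orbit of $\omega \in \Omega$. The group $B$
permutes $K_2, \ldots, K_m$, so it normalizes $C$ and acts on $\Gamma$ by
$[\omega]^b = [\omega^b]$. Since $M = KC$ is transitive on $\Omega$ and
$\overline{C} = 1$, the group $\overline{K}$ is transitive on $\Gamma$. Choose
$t_i \in G$ with $K_i^{t_i} = K$, and define
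\[
\theta : \Omega \to \Gamma^m, \qquad
\theta(\omega) := \bigl([\omega^{t_1}], \ldots, [\omega^{t_m}]\bigr).
\]
Given $g \in G$, define $\sigma \in S_m$ by $K_i^g = K_{i^\sigma}$. Then
$b_i := t_i^{-1} g\, t_{i^\sigma}$ lies in $B$, and
$[\omega^{g t_{i^\sigma}}] = [\omega^{t_i}]^{b_i}$. In other words,
\begin{equation} \label{eq:equivariant}
\theta(\omega^g) = \theta(\omega)^{\phi(g)}, \qquad \text{where} \quad
\phi(g) := (\overline{b_1}, \ldots, \overline{b_m})\sigma \in H \Wr S_m.
\end{equation}
If $g = k_1 \cdots k_m$ with $k_i \in K_i$, then $\sigma = 1$ and
$b_i = g^{t_i} \in k_i^{t_i} C$. Hence $\phi(M) = \overline{K}^{\,m}$. This
group is transitive on $\Gamma^m$, so $\theta$ is surjective
by~\eqref{eq:equivariant}.

Now let $\sim$ be any $H$-invariant equivalence relation on $\Gamma$ with more
than one class. Applied entry by entry, it gives an equivalence relation on
$\Gamma^m$ that is invariant under $H \Wr S_m$. The relation
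$\theta(\omega) \sim \theta(\omega')$ on $\Omega$ is then $G$-invariant
by~\eqref{eq:equivariant}, and it has more than one class because $\theta$ is
surjective. As $G$ is primitive,
\begin{equation} \label{eq:pullback}
\theta(\omega) \sim \theta(\omega') \quad \Longrightarrow \quad
\omega = \omega'.
\end{equation}
Since $\theta$ is surjective, this forces $\sim$ to be equality, so $H$ is
primitive. Also, $|\Gamma| > 1$, so equality is a permitted choice of $\sim$,
and for that choice \eqref{eq:pullback} says that $\theta$ is injective.
By~\eqref{eq:equivariant}, the bijection $\theta$ transports each $g \in G$ to
$\phi(g)$, so $(\phi, \theta)$ is the required permutation isomorphism.
\end{proof}

For the rest of this section $G$ is again infinite and primitive, with
$A = G_\alpha$ finite, and $M = K_1 \times \cdots \times K_m$ is as in
Theorem~\ref{thm:factors}. Theorems~\ref{thm:socle} and~\ref{thm:factors} give
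every assertion of Theorem~\ref{thm:main} that precedes the list of types. The
three conditions on $M$ in that list are exhaustive and mutually exclusive, so
the next two results finish the proof.

\begin{prop} \label{prop:simple}
Suppose that $M$ is simple. Then $G$ has type~\eqref{type:regular} if $M$ is
regular, and type~\eqref{type:almost} otherwise.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:socle}, $|G:M|$ is finite and $C_G(M) = 1$. Conjugation
therefore embeds $G$ in $\aut(M)$, and the elements of $G$ that induce inner
automorphisms are exactly those of $M$. If $M$ is regular, then in addition
$M \cap A = 1$, so $G = MA$ splits and only the identity of $A$ induces an
inner automorphism.
\end{proof}

\begin{thm} \label{thm:nonsimple}
If $M$ is not simple, then $G$ has type~\eqref{type:product}.
\end{thm}

\begin{proof}
Here $m > 1$. The group $C = K_2 \times \cdots \times K_m$ is a proper
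subgroup of $M$, so it is intransitive by Theorem~\ref{thm:socle}.
Lemma~\ref{lem:product} supplies a primitive group $H \leq \sym(\Gamma)$ and
the embedding of $G$ in $H \Wr S_m$. The simple group $K$ is transitive on
$\Gamma$ and $|\Gamma| > 1$, so $K$ acts faithfully and we may identify it
with $\overline{K} \unlhd H$. In particular, $H$ is infinite.

The stabilizer in $B$ of the $C$-orbit $[\alpha]$ is $B_\alpha C$, so its
stabilizer in $H$ is the finite group $\overline{B_\alpha}$. Hence $\Gamma$ is
infinite, and Theorem~\ref{thm:socle} applies to $H$. Being simple and normal,
$K$ is the unique minimal normal subgroup of $H$. Lastly, $M$ acts on $\Omega$
as $K^m$ acts on $\Gamma^m$, so $M$ is regular if and only if $K$ is regular
on $\Gamma$. Proposition~\ref{prop:simple}, applied to $H$, now shows that $H$
has the stated type.
\end{proof}

\section{Examples}

All three types occur; see \cite[Section 4]{Smith}. We add two examples, not
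needed for the proof, that show the role of the hypotheses in
Lemma~\ref{lem:product}. Let $T$ be a nonabelian simple group and let
$G = (T \times T) \rtimes \langle \tau \rangle$, where $\tau$ is the
involution exchanging the factors. The unique minimal normal subgroup of $G$
is $M = T \times T$, and $C = 1 \times T$.

First let $G$ act on $T$ in the usual diagonal action, with
$\omega^{(x,y)} = x^{-1} \omega y$ and $\omega^\tau = \omega^{-1}$. This
action is primitive, but $C$ is transitive, so $\Gamma$ is a single point.
When $T$ is infinite, so are the stabilizers. In the proof of
Theorem~\ref{thm:main}, all such actions are excluded by the one fact that no
proper subgroup of $M$ is transitive.

Next suppose that $T$ has a finite subgroup $P$ with $1 < P < T$, and let $G$
act on the right cosets of the finite group
$G_\alpha = \{(x,x) : x \in P\} \times \langle \tau \rangle$. Then $M$ is
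transitive and $C$ is not, and $\Gamma$ can be identified with the set of
right cosets of $P$ in $T$. With $t_1 = 1$ and $t_2 = \tau$ we obtain
$\theta(\alpha^{(x,y)}) = (Px, Py)$. This map is still equivariant and
surjective, but its fibres have size $|P|$ and are blocks of imprimitivity. So
it is precisely at~\eqref{eq:pullback} that the lemma needs primitivity rather
than just the transitivity of $M$.

\begin{thebibliography}{99}

\bibitem{BPS}
R.~W.~Baddeley, C.~E.~Praeger and C.~Schneider,
Quasiprimitive groups and blow-up decompositions,
\emph{J. Algebra} \textbf{311} (2007), 337--351.

\bibitem{Kovacs}
L.~G.~Kov\'acs,
Primitive subgroups of wreath products in product action,
\emph{Proc. London Math. Soc.} (3) \textbf{58} (1989), 306--322.

\bibitem{LPS}
M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl,
On the O'Nan--Scott theorem for finite primitive permutation groups,
\emph{J. Austral. Math. Soc. Ser. A} \textbf{44} (1988), 389--396.

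\bibitem{MP}
H.~D.~Macpherson and C.~E.~Praeger,
Infinitary versions of the O'Nan--Scott theorem,
\emph{Proc. London Math. Soc.} (3) \textbf{68} (1994), 518--540.

\bibitem{NPS}
P.~M.~Neumann, C.~E.~Praeger and S.~M.~Smith,
Some infinite permutation groups and related finite linear groups,
\emph{J. Aust. Math. Soc.} \textbf{102} (2017), 136--149.

\bibitem{PS}
C.~E.~Praeger and C.~Schneider,
Embedding permutation groups into wreath products in product action,
\emph{J. Aust. Math. Soc.} \textbf{92} (2012), 127--136.

\bibitem{PSbook}
C.~E.~Praeger and C.~Schneider,
\emph{Permutation groups and Cartesian decompositions},
London Math. Soc. Lecture Note Ser. 449, Cambridge University Press, 2018.

\bibitem{Smith}
S.~M.~Smith,
A classification of primitive permutation groups with finite stabilizers,
\emph{J. Algebra} \textbf{432} (2015), 12--21; arXiv:1109.5432.

\bibitem{Smith19}
S.~M.~Smith,
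The structure of primitive permutation groups with finite suborbits and
t.d.l.c.\ groups admitting a compact open subgroup that is maximal,
arXiv:1910.13624.

\bibitem{Wilson70}
J.~S.~Wilson,
Some properties of groups inherited by normal subgroups of finite index,
\emph{Math. Z.} \textbf{114} (1970), 19--21.

\bibitem{Wilson71}
J.~S.~Wilson,
Groups with every proper quotient finite,
\emph{Proc. Cambridge Philos. Soc.} \textbf{69} (1971), 373--391.

\bibitem{Wilson00}
J.~S.~Wilson,
On just infinite abstract and profinite groups,
in \emph{New horizons in pro-$p$ groups}, Progr. Math. 184,
Birkh\"auser, 2000, 181--203.

\end{thebibliography}

\end{document}
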